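\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\Fid}{\mathsf F}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Public, private, and quantum resource trade-offs\\ for quantum channels and states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wilde and Hsieh determined how a quantum channel trades off against public communication, private communication, and secret key. They left two questions open: the corresponding trade-off for a shared state, and the quintuple trade-off that also counts quantum communication and entanglement. We answer both with one capacity theorem. It consists of five regularized entropic inequalities, and it covers channels, states, and channels with quantum side information at the sender. One noisy protocol and five noiseless protocols generate the whole region. For every finite-dimensional channel we also prove an exponential strong converse for the five-dimensional region. The region is single-letter for Hadamard channels, and we find it in closed form for dephasing channels, erasure channels, and erased pure states. For dephasing channels it is strictly larger than what the two known triple trade-offs give by time-sharing.
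\end{abstract}

\section{Introduction}

Quantum key distribution~\cite{BB84} showed that a quantum channel can supply secrecy. The coding theorems of Devetak~\cite{Dev} and of Cai, Winter, and Yeung~\cite{CWY} later quantified this ability. Collins and Popescu~\cite{CP} described a close link between secrecy and quantum coherence at the level of protocols. They paired public bits, private bits, and secret key with classical bits, qubits, and ebits.

Each side of this analogy now has its own trade-off theory. Hsieh and Wilde found the classical--quantum--entanglement region of a channel and of a state~\cite{HW10,WHq}, and Wilde recently gave a unified converse and new single-letter cases for states~\cite{W26}. On the other side, Wilde and Hsieh found the public--private--key region of a channel, called the private dynamic capacity region~\cite{WH}. Their paper closes by asking for the public--private--key region of a state and for the region of all five resources together (see also~\cite{HW09}). Related work treats key distillation with free public communication~\cite{DW05}, rate-limited key agreement from classical sources~\cite{CN}, and private communication with quantum side information or noisy correlations~\cite{AHW,CW}. To our knowledge, both questions have remained open.

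Our main result, Theorem~\ref{thm:main}, answers them. It gives the five-dimensional region of any finite-dimensional channel, state, or channel with side information at the sender. Each resource may be consumed, generated, or both. The proof also explains how the two sides of the analogy fit together. The noiseless protocols form a cone with exactly five extreme rays. Neither ordinary teleportation nor secret key distribution is extreme: both decompose using a protocol that teleports over a private channel and keeps the measurement outcomes as key.

Our second result concerns the sharpness of the boundary. The converse in~\cite{WH} only rules out vanishing error. Exponential strong converses were recently proved for the classical, quantum, and private capacities of arbitrary channels~\cite{BT,CT,CHT}, each of which is a single rate. Theorem~\ref{thm:strong} proves one for the entire five-dimensional region of every channel, and hence for the private dynamic capacity region. Its proof builds on the polynomial method of Beigi and Tomamichel~\cite{BT}. The added difficulty is that a single input ensemble must witness five inequalities for codes that also consume noiseless resources.

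We then evaluate the region. It is single-letter for Hadamard channels, and it has a closed form for qubit dephasing channels, for erasure channels of every dimension and erasure probability, and for erased pure states. The dephasing example shows that the five-dimensional region contains rates that cannot be reached by combining the two triple trade-offs.

Section~\ref{sec:def} sets up the communication model and Section~\ref{sec:thm} states the two main theorems. Sections~\ref{sec:direct}--\ref{sec:strong} prove achievability, the converse, and the strong converse. Section~\ref{sec:cases} derives the static region and compares our region with the earlier ones. Sections~\ref{sec:had} and~\ref{sec:examples} contain the single-letter results.

\section{Definitions and notation}\label{sec:def}

All systems are finite-dimensional and logarithms are binary. We write $|D|$ for the dimension of a system $D$, $\pi$ for a maximally mixed state, $\Phi$ for a maximally entangled state, and $\overline\Phi$ for two copies of a uniform classical variable. The notation for entropy and mutual information is standard, $I(A\rangle B)=-H(A|B)$, and $H_2$ is the binary entropy. The fidelity is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$.

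A \emph{noisy resource} $\cR$ consists of a pure state $\psi^{A_0\Sigma}$ and a channel $\cN^{A'\Sigma\to BZ}$. Alice holds $A_0$ and controls the input $A'$, but she cannot act on $\Sigma$. Bob receives $B$ and Eve receives $Z$. We fix an isometric extension of $\cN$ with outputs $BZW$, where nobody holds $W$. There are two main cases.
\begin{itemize}
\item A \emph{channel} has $A_0$ and $\Sigma$ trivial. The setting of~\cite{WH} also has $W$ trivial, so that Eve holds the full environment.
\item A \emph{state} $\rho^{A_0BZ}$ has $A'$ trivial. Here $\psi$ purifies $\rho$, $\Sigma=BZW$, and $\cN$ traces out $W$.
\end{itemize}

A code for $n$ copies of $\cR$ involves ten registers:
\begin{center}
\begin{tabular}{lccccc}
 & public comm. & private comm. & secret key & quantum comm. & entanglement\\ \hline
generated & $K$ & $M$ & $T$ & $U$ & $O$\\
consumed & $L$ & $J$ & $C$ & $G$ & $V$\\
net rate & $R$ & $P$ & $S$ & $Q$ & $E$
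\end{tabular}
\end{center}
The messages $K,M$ and the key $C$ are independent and uniform. Alice knows all three, and Bob knows $C$. Alice also holds $A_0^n$ and halves of two maximally entangled states. Their other halves are a reference $U$ and a system $V$ held by Bob. Her encoder produces classical registers $L,J,T$ and quantum systems $G,O,A'^n$. She keeps $T$ and $O$, sends $L,J,G$ to Bob noiselessly, and feeds $A'^n$ into $\cN^{\otimes n}$. Bob applies a decoder to
\[
\bar B\equiv B^nLJCGV
\]
and obtains classical $\hat K,\hat M,\hat T$ and quantum $\hat U,\hat O$. Eve sees $K$, $L$, and $Z^n$. Local leftovers stay in the laboratories.

Let $\omega$ be the final state of the registers appearing below. The \emph{fidelity of the code} is
\begin{equation}\label{eq:fid}
\Fid\equiv\max_\xi F\bigl(\omega,\ \xi^{K\hat KLZ^n}\otimes\overline\Phi^{M\hat M}\otimes\overline\Phi^{T\hat T}\otimes\Phi^{U\hat U}\otimes\Phi^{O\hat O}\bigr),
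\end{equation}
where $\xi$ is classical on $K\hat KL$ and has $\hat K=K$. The net rate vector of the code is
\[
r=(R,P,S,Q,E)=\frac1n\Bigl(\log\frac{|K|}{|L|},\log\frac{|M|}{|J|},\log\frac{|T|}{|C|},\log\frac{|U|}{|G|},\log\frac{|O|}{|V|}\Bigr).
\]
A vector is achievable if it is the limit of the net rates of codes with $\Fid\to1$ and with all ten registers of size $2^{O(n)}$. The capacity region $\cC(\cR)$ is the closure of the set of achievable vectors.

Criterion~\eqref{eq:fid} protects only the generated resources $M$ and $T$. The converse in~\cite{WH} assumes that $M$, $T$, and the consumed registers $J,C$ are \emph{jointly} independent of Eve's data. The one-time pad violates that assumption, because it announces $L=M\oplus C$. Our converse does not need it.

We use four standard results. In the first three, $\delta>0$ is fixed, the state is $\rho^{\otimes n}$, and $n\to\infty$. The first and third follow from the cited one-shot theorems and the asymptotic equipartition property~\cite{TCR}.
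\begin{enumerate}
\item[(T1)] \emph{Privacy amplification}~\cite{Ren}. If $X$ is classical, there are functions $f$ with $\max\{1,\lfloor2^{n[H(X|D)-\delta]}\rfloor\}$ values such that the state of $f(X^n)D^n$ approaches $\pi\otimes(\rho^D)^{\otimes n}$ in trace norm.
\item[(T2)] \emph{Compression with side information}~\cite{DW03}. If $X$ is classical, there are functions $f$ with $\lceil2^{n[H(X|D)+\delta]}\rceil$ values such that a measurement on $f(X^n)D^n$ recovers $X^n$ with vanishing error probability.
\item[(T3)] \emph{Decoupling}~\cite{DBWR}. Apply a Haar-random unitary to $A^n$ and split it as $D_1D_2$, where $\log|D_1|-\log|D_2|\le n[H(A|D)-\delta]$. The expected trace distance between the state of $D_1D^n$ and $\pi\otimes(\rho^D)^{\otimes n}$ vanishes.
\item[(T4)] \emph{Continuity}~\cite{Win}. If $\frac12\|\rho-\sigma\|_1\le\epsilon$, then the values of $H(D_1|D_2)$ in the two states differ by at most $2\epsilon\log|D_1|+(1+\epsilon)H_2(\frac\epsilon{1+\epsilon})$.
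\end{enumerate}

\section{The quintuple capacity theorem}\label{sec:thm}

An \emph{ensemble} for $\cR$ is a state
\[
\sigma^{XYAA'\Sigma}=\sum_{x,y}p(x,y)\proj x^X\otimes\proj y^Y\otimes\rho_{xy}^{AA'\Sigma}
\quad\text{with}\quad\sigma^\Sigma=\psi^\Sigma.
\]
The states $\rho_{xy}$ may be mixed. Entropies that involve $\Sigma$ are evaluated before $\cN$ acts, and entropies that involve $B$ or $Z$ are evaluated afterwards.

\begin{theorem}[Quintuple capacity]\label{thm:main}
Let $\cC^{(1)}(\cR)$ be the union, over all ensembles, of the rate vectors satisfying
\begin{align}
R+P+2Q&\le I(XYA;B)-I(XYA;\Sigma),\label{eq:1}\\
Q+E&\le I(A\rangle BXY),\label{eq:2}\\
R+P+Q+E&\le I(XY;B)-I(XY;\Sigma)+I(A\rangle BXY),\label{eq:3}\\
P+S+Q+E&\le I(Y;B|X)-I(Y;Z|X)+I(A\rangle BXY),\label{eq:4}\\
R+P+S+Q+E&\le I(XY;B)-I(X;\Sigma)-I(Y;Z|X)+I(A\rangle BXY).\label{eq:5}
\end{align}
Then
\[
\cC(\cR)=\overline{\bigcup_{k\ge1}\frac1k\,\cC^{(1)}(\cR^{\otimes k})}.
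\]
\end{theorem}

For a channel, the terms containing $\Sigma$ vanish, and the boundary is sharp in the following sense.

\begin{theorem}[Exponential strong converse]\label{thm:strong}
Let $\cR$ be a channel and let $\gamma>0$. There is a $\delta>0$, depending only on $\gamma$ and $|BZW|$, with the following property. For every $\kappa$ and all sufficiently large $n$, every code whose ten registers have size at most $2^{\kappa n}$ and whose net rate vector has Euclidean distance at least $\gamma$ from $\cC(\cR)$ satisfies $\Fid<2^{-\delta n}$.
\end{theorem}

We write $\ell_1(r),\dots,\ell_5(r)$ for the left sides of \eqref{eq:1}--\eqref{eq:5} and $a_1,\dots,a_5$ for the right sides. The map $r\mapsto\ell(r)$ is a linear bijection of $\mathbb R^5$. By the chain rule,
\begin{equation}\label{eq:cond}
\begin{aligned}
a_1&=H(XYA|\Sigma)-H(XYA|B), & a_4&=H(Y|XZ)-H(YA|XB),\\
a_2&=-H(A|XYB), & a_5&=H(X|\Sigma)+H(Y|XZ)-H(XYA|B),\\
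a_3&=H(XY|\Sigma)-H(XYA|B).
\end{aligned}
\end{equation}

\section{Achievable rate region}\label{sec:direct}

\subsection{The unit resource region}

The following protocols are codes of fidelity one that do not use $\cR$.
\begin{center}
\begin{tabular}{lcc}
protocol & $(R,P,S,Q,E)$ & $(\ell_1,\dots,\ell_5)$\\ \hline
entanglement distribution & $(0,0,0,-1,1)$ & $(-2,0,0,0,0)$\\
private super-dense coding & $(0,2,0,-1,-1)$ & $(0,-2,0,0,0)$\\
private teleportation & $(0,-2,2,1,-1)$ & $(0,0,-2,0,0)$\\
private-to-public transmission & $(1,-1,0,0,0)$ & $(0,0,0,-1,0)$\\
one-time pad & $(-1,1,-1,0,0)$ & $(0,0,0,0,-1)$
\end{tabular}
\end{center}
Super-dense coding is private because a noiseless qubit channel gives Eve nothing. In private teleportation, Alice sends her two Bell measurement outcomes over the private channel. They are uniform and independent of the teleported state and its reference, so both parties keep them as key. This is a dephased form of Harrow's coherent teleportation~\cite{Har}.

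The last column shows that these protocols generate the cone $\{r:\ell_i(r)\le0\text{ for all }i\}$. For example, secret key distribution $(0,-1,1,0,0)$ is the average of entanglement distribution and private teleportation. Ordinary teleportation is private teleportation plus two one-time pads.

Net rates add when codes run in parallel. It therefore suffices to achieve, for each ensemble, the vertex at which \eqref{eq:1}--\eqref{eq:5} are all equalities. By~\eqref{eq:cond}, this vertex is
\begin{equation}\label{eq:vertex}
\begin{gathered}
R=H(X|\Sigma)-H(X|B),\qquad P=H(Y|X\Sigma)-H(Y|XB),\qquad S=H(Y|XZ)-H(Y|X\Sigma),\\
Q=\tfrac12[H(A|XY\Sigma)-H(A|XYB)],\qquad E=-\tfrac12[H(A|XY\Sigma)+H(A|XYB)].
\end{gathered}
\end{equation}
Applying the same construction to $\cR^{\otimes k}$ then gives the regularized region.

\subsection{A protocol for the vertex}

The protocol has a public layer, a private layer, and a quantum layer. The classical layers follow the idea of building channel codes from privacy amplification and data compression~\cite{RR,YAG}. The quantum layer follows Dupuis's use of two simultaneous decoupling conditions~\cite{Dup}.

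We use Uhlmann's theorem block by block. Suppose that two classical--quantum states on $D_1D_2$ are close, with $D_1$ classical, and that a purification of each conditional state on $D_2$ is given. A party who knows $D_1$ and holds the purifying system can then turn the first family of purifications approximately into the second. This holds because $\sqrt F$ is additive over the blocks.

\paragraph{A reference experiment.}
Purify each $\rho_{xy}$ with a system $F$ and put $\Lambda\equiv FZW$. Then $H(A|XY\Lambda)=-H(A|XYB)$. Embed $A$ into $d$ qubits with $d\ge\log|A|+1$, and fix $0<\delta<1$. The numbers
\[
\alpha=\frac{d+H(A|XY\Sigma)-\delta}{2d},\qquad\beta=\frac{d+H(A|XY\Lambda)-\delta}{2d}
\]
lie in $(0,1)$. Start from $\sigma^{\otimes n}$ and apply a unitary to $A^n$. Split the result into systems $U,V,O$ of $\lfloor nd\alpha\beta\rfloor$, $\lfloor nd\alpha(1-\beta)\rfloor$, and $\lfloor nd(1-\alpha)\beta\rfloor$ qubits, and a remainder $G$. Applying (T3) twice and adding the two expected errors, we find one unitary for which
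\begin{align}
&UV\text{ is nearly maximally mixed and independent of }X^nY^n\Sigma^n,\label{eq:dec1}\\
&UO\text{ is nearly maximally mixed and independent of }X^nY^n\Lambda^n.\label{eq:dec2}
\end{align}
Here and below, ``nearly'' refers to a trace distance that vanishes as $n\to\infty$.

Next choose five functions using (T1) and (T2). The rates in the table are accurate to within $\delta+o(1)$.
\begin{center}
\begin{tabular}{lll}
register & rate & property\\ \hline
$K=f_K(X^n)$ & $H(X|\Sigma)$ & nearly uniform and independent of $\Sigma^n$\\
$M'=f_{M'}(Y^n)$ & $H(Y|X\Sigma)$ & nearly uniform and independent of $X^n\Sigma^n$\\
$T=f_T(Y^n)$ & $H(Y|XZ)$ & nearly uniform and independent of $X^nZ^n$\\
$L=f_L(X^n)$ & $H(X|B)$ & $X^n$ can be decoded from $LB^n$\\
$J=f_J(Y^n)$ & $H(Y|XB)$ & $Y^n$ can be decoded from $JX^nB^n$
\end{tabular}
\end{center}
Property~\eqref{eq:dec1} and the first two rows show that, in this experiment, $KM'UV\Sigma^n$ is nearly in the state
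\begin{equation}\label{eq:prod}
\pi^{KM'UV}\otimes(\psi^\Sigma)^{\otimes n}.
\end{equation}

\paragraph{Encoding.}
In the actual code, take $|M|=|C|=|M'|$, and let Alice compute $M'=M+C$ modulo $|M|$. The state of $KM'UV\Sigma^n$ is then exactly~\eqref{eq:prod}. Given the values of $K$ and $M'$, Alice holds a purification of $UV\Sigma^n$.

In the reference experiment, the conditional state of $UV\Sigma^n$ is purified by $GOF^nA'^n$ together with two coherent copies of $X^nY^n$. By Uhlmann's theorem, Alice has an operation, controlled only by $K$ and $M'$, that nearly produces this purification. She applies it, sets one copy of $X^nY^n$ aside, and computes $L,J,T$ from the other.

The message $M$ is independent of $KM'$ and of everything produced from them. Up to a vanishing error, we may therefore analyze the reference experiment with an independent uniform $M$ and with $C=M'-M$.

\paragraph{Decoding.}
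Bob decodes $X^n$ and then $Y^n$. By the gentle measurement lemma, the joint state of all systems is nearly undisturbed. He outputs
\[
\hat K=f_K(X^n),\qquad\hat M=f_{M'}(Y^n)-C,\qquad\hat T=f_T(Y^n).
\]
Given $x^ny^n$, his systems $B^nGV$ purify $UO\Lambda^n$. By~\eqref{eq:dec2} and Uhlmann's theorem, he can extract $\hat U\hat O$ so that the state of $U\hat UO\hat OX^nY^nZ^n$ is nearly
\[
\Phi^{U\hat U}\otimes\Phi^{O\hat O}\otimes(\sigma^{XYZ})^{\otimes n}.
\]
In this state $T$ is nearly uniform and independent of $X^nZ^n$, and hence of $KLZ^n$. The message $M$ is independent of all of these. Thus $\Fid\to1$.

The table gives the values of $R,P,S$ in~\eqref{eq:vertex} up to $O(\delta)$. The quantum rates satisfy $Q\to d(\alpha+\beta-1)$ and $Q+E\to d(2\beta-1)$, which also agree with~\eqref{eq:vertex} up to $O(\delta)$. Letting $\delta\to0$ proves achievability.\qed

\section{Catalytic converse proof}\label{sec:weak}

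Group the ten registers as
\begin{equation}\label{eq:group}
X\equiv KL,\qquad Y\equiv MTJC,\qquad A\equiv UOGV,
\end{equation}
and put $\Delta\equiv\log|GV|-\log|UO|$. The next lemma isolates the bookkeeping shared by both converse proofs. Its ensemble does not have to come from the encoder of the code.

\begin{lemma}\label{lem:book}
Let $r$ be the net rate vector of a code. Suppose that an ensemble for $\cR^{\otimes n}$ on the registers~\eqref{eq:group} satisfies, for some $\eta\ge0$,
\begin{align}
H(A|XYB^n)&\le\Delta+\eta,\label{eq:b1}\\
H(YA|XB^n)&\le\Delta+\log|JC|+\eta,\label{eq:b2}\\
H(XYA|B^n)&\le\Delta+\log|JCL|+\eta,\label{eq:b3}\\
H(Y|XZ^n)&\ge\log|MT|-\eta,\label{eq:b4}\\
H(KMCUV|\Sigma^n)&\ge\log|KMCUV|-\eta.\label{eq:b5}
\end{align}
Then $n\ell_i(r)\le a_i+3\eta$ for all $i$. In particular, $r$ is within distance $3\eta/n$ of $\frac1n\cC^{(1)}(\cR^{\otimes n})$.
\end{lemma}

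\begin{proof}
The conditional entropy of a system $D$ lies in $[-\log|D|,\log|D|]$, and it is nonnegative when $D$ is classical. The chain rule and~\eqref{eq:b5} therefore give
\begin{gather*}
H(X|\Sigma^n)\ge\log|K|-\eta,\qquad H(XY|\Sigma^n)\ge\log|KMC|-\eta,\\
H(XYA|\Sigma^n)\ge\log|KMCUV|-\log|GO|-\eta.
\end{gather*}
Substituting these bounds and \eqref{eq:b1}--\eqref{eq:b4} into~\eqref{eq:cond}, we obtain
\begin{align*}
a_1+2\eta&\ge\log|KMCUV|-\log|GO|-\Delta-\log|JCL|=n(R+P+2Q),\\
a_2+\eta&\ge-\Delta=n(Q+E),\\
a_3+2\eta&\ge\log|KMC|-\Delta-\log|JCL|=n(R+P+Q+E),\\
a_4+2\eta&\ge\log|MT|-\Delta-\log|JC|=n(P+S+Q+E),\\
a_5+3\eta&\ge\log|KMT|-\Delta-\log|JCL|=n(R+P+S+Q+E).
\end{align*}
Lowering $Q$ by $3\eta/n$ makes all five inequalities hold without slack.
\end{proof}

Now take a sequence of codes with $\Fid\to1$ and registers of size $2^{O(n)}$. The state after the encoder, grouped as in~\eqref{eq:group}, is an ensemble for $\cR^{\otimes n}$. The encoder cannot change the marginal $\pi^{KMCUV}\otimes(\psi^\Sigma)^{\otimes n}$, so \eqref{eq:b5} holds with $\eta=0$. Criterion~\eqref{eq:fid}, (T4), and data processing through the decoder give
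\[
H(KMT|\bar B)\le o(n),\qquad H(UO|\bar B)\le-\log|UO|+o(n),\qquad H(MT|XZ^n)\ge\log|MT|-o(n).
\]
The third bound implies~\eqref{eq:b4} with $\eta=o(n)$, because $JC$ is classical. The first two imply \eqref{eq:b1}--\eqref{eq:b3} with $\eta=o(n)$, by strong subadditivity and the expansions
\begin{align*}
H(A|XYB^n)&=H(GV|XYB^n)+H(UO|\bar BKMT),\\
H(YA|XB^n)&=H(JCGV|XB^n)+H(MT|\bar BK)+H(UO|\bar BKMT),\\
H(XYA|B^n)&=H(LJCGV|B^n)+H(KMT|\bar B)+H(UO|\bar BKMT).
\end{align*}
Lemma~\ref{lem:book} completes the proof of Theorem~\ref{thm:main}.\qed

\section{Strong converse proof}\label{sec:strong}

Let $\Sigma$ be trivial, and suppose that a code has $\Fid\ge2^{-\delta n}$. We construct a new ensemble that satisfies Lemma~\ref{lem:book} with $\eta/n$ small when $\delta$ is small.

Let $F$ purify the output of the encoder for each value of $(x,y)$. We may take $|F|\ge|Z^n|$. Put $\Lambda\equiv FZ^nW^n$. A \emph{family} is a vector of the form
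\[
\ket\chi=\sum_{x,y}\ket{x,y}^{XY}\ket{x,y}^{X'Y'}\ket{\chi_{xy}}^{AB^n\Lambda}.
\]
The state of the code after the channel is described by a unit family $\Psi$. Let $\Pi$ project onto the range of the $n$-fold isometric extension in $B^nZ^nW^n$. Then $\Pi\Psi=\Psi$. Conversely, every unit family fixed by $\Pi$ is the output of an ensemble for $\cR^{\otimes n}$.

For a vector $\chi$ and disjoint systems $D_1,D_2$, define
\[
\|\chi\|_{D_1|D_2}\equiv\min\bigl\{\sqrt{\Tr\xi}\ :\ \xi\ge0,\ \chi^{D_1D_2}\le I^{D_1}\otimes\xi^{D_2}\bigr\},
\]
where $\chi^{D_1D_2}$ is the marginal of $\proj\chi$. This quantity has four elementary properties.
\begin{enumerate}
\item[(N1)] It is a norm. For the triangle inequality, use $\proj{\chi+\chi'}\le(1+s)\proj\chi+(1+s^{-1})\proj{\chi'}$ and optimize over $s>0$.
\item[(N2)] For a unit vector, $H(D_1|D_2)\ge-2\log\|\chi\|_{D_1|D_2}$. The right side is the conditional min-entropy.
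\item[(N3)] It does not increase under a contraction on $D_1$ alone, on $D_2$ alone, or on the remaining systems alone.
\item[(N4)] We have $\|\chi\|^2_{D_3D_1|D_2}\le|D_3|\,\|\chi\|^2_{D_1|D_2}$, because $\rho^{D_3D}\le|D_3|\,I\otimes\rho^D$ for every $\rho\ge0$.
\end{enumerate}
We track four such norms, each with a target value:
\begin{align*}
\nu_1&=\|\cdot\|_{A|X'Y'\Lambda}, & b_1&=2^\Delta, & \nu_3&=\|\cdot\|_{XYA|X'Y'\Lambda}, & b_3&=2^\Delta|JCL|,\\
\nu_2&=\|\cdot\|_{YA|X'Y'\Lambda}, & b_2&=2^\Delta|JC|, & \nu_4&=\|\cdot\|_{Y|X'Z^n}, & b_4&=1/|MT|.
\end{align*}
For a unit family, duality turns the conditional entropies belonging to $\nu_1,\nu_2,\nu_3$ into the negatives of the left sides of \eqref{eq:b1}--\eqref{eq:b3}. The one belonging to $\nu_4$ is the left side of~\eqref{eq:b4}.

\paragraph{Step 1: a family that meets all four targets.}
Dilate the decoder to isometries $\mathsf D_{ljc}:B^nGV\to\hat K\hat M\hat T\hat U\hat OF_B$. For $x=(k,l)$ and $y=(m,t,j,c)$, define
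\[
\Gamma_{xy}=\bigl(\bra{k,m,t}^{\hat K\hat M\hat T}\otimes\bra\Phi^{U\hat U}\otimes\bra\Phi^{O\hat O}\bigr)\mathsf D_{ljc},\qquad\Theta_{xy}=\Gamma_{xy}\Psi_{xy}.
\]
Each $\Gamma_{xy}$ is a contraction. Let $\xi_x$ be the blocks on $Z^n$ of an optimal state in~\eqref{eq:fid}, so that $\sum_x\Tr\xi_x=1$. Then
\[
\sqrt\Fid=\sum_{x,m,t}\Bigl\|\Bigl(\sum_{j,c}\Theta_{xy}^{Z^n}\Bigr)^{1/2}\Bigl(\frac{\xi_x}{|MT|}\Bigr)^{1/2}\Bigr\|_1.
\]
Apply Uhlmann's theorem to each term, using the purification $\sum_{j,c}\ket{j,c}\ket{\Theta_{xy}}$. This gives vectors $\theta_{xy}$ on $F_B\Lambda$ with
\[
\sum_{j,c}\theta_{xy}^{Z^n}=\frac{\xi_x}{|MT|},\qquad\sum_{x,y}\langle\theta_{xy}|\Theta_{xy}\rangle=\sqrt\Fid.
\]
Define the family $\tau$ by $\tau_{xy}=\Gamma_{xy}^\dagger\theta_{xy}$. We claim that
\begin{equation}\label{eq:tau}
\|\tau\|\le1,\qquad\langle\Psi|\tau\rangle=\sqrt\Fid,\qquad\nu_i(\tau)^2\le b_i\quad(i=1,\dots,4).
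\end{equation}
The first two statements are immediate. The bound on $\nu_4$ follows from $\tau_{xy}^{Z^n}\le\theta_{xy}^{Z^n}\le\xi_x/|MT|$.

For the other three bounds, note that $\tau$ results from applying the contraction $\sum_{l,j,c}\proj{l,j,c}^{LJC}\otimes\mathsf D_{ljc}^\dagger$ to the unit vector
\[
\sum_{x,y}\ket{x,y}^{XY}\ket{x,y}^{X'Y'}\ket{k,m,t}^{\hat K\hat M\hat T}\ket\Phi^{U\hat U}\ket\Phi^{O\hat O}\ket{\theta_{xy}}.
\]
The marginal of this vector on $KMTUOX'Y'\Lambda$ is
\[
\sum_{x,y}\proj{k,m,t}\otimes\pi^{UO}\otimes\proj{x,y}\otimes\theta_{xy}^\Lambda,
\]
and the contraction acts outside these systems. By (N3), $\|\tau\|^2_{D|X'Y'\Lambda}\le1/|UO|$ for each of $D=UO$, $MTUO$, and $KMTUO$. Adding $GV$, $JCGV$, and $LJCGV$ respectively, by (N4), proves~\eqref{eq:tau}.

\paragraph{Step 2: projection onto the range of the channel.}
This step uses the approximation of $\Pi$ introduced by Beigi and Tomamichel~\cite[Section~4]{BT}. It rests on the following fact, stated there and attributed to Sherstov. There is a universal $c_0>0$ such that, for all integers $3\le q\le n$, some real polynomial $p$ of degree at most $q$ satisfies $p(0)=1$ and $|p(j)|\le2^{-c_0q^2/n}$ for $j=1,\dots,n$.

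Take $q=\lceil n\sqrt{\delta/c_0}\rceil$, with $\delta$ small and $n$ large so that $3\le q\le n/2$. Let $\Pi_i^\perp$ project onto the complement of the range of the $i$th isometry, and put $\tilde\Pi=p(\sum_i\Pi_i^\perp)$. Then $\|\tilde\Pi-\Pi\|\le2^{-\delta n}$. Newton's interpolation formula gives
\[
\tilde\Pi=\sum_{|\mathcal I|\le q}p_{|\mathcal I|}\prod_{i\in\mathcal I}\Pi_i^\perp,\qquad p_s=\sum_{j=0}^s(-1)^{s-j}\binom sjp(j),\qquad|p_s|\le2^s,
\]
where $\mathcal I$ ranges over subsets of $\{1,\dots,n\}$.

Each $\Pi_i^\perp$ is a combination of $|BZW|^2$ matrix units with coefficients of modulus at most one. Each matrix unit is a product of contractions on $B_i$, $Z_i$, and $W_i$. Hence $\tilde\Pi$ is a combination of contractions that factor across $B^n$, $Z^n$, and $W^n$, with coefficients of total modulus at most
\[
N\equiv(2|BZW|^2)^q\,2^{nH_2(q/n)}.
\]
By (N1) and (N3),
\begin{equation}\label{eq:poly}
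\nu_i(\tilde\Pi\tau)^2\le N^2b_i.
\end{equation}

\paragraph{Step 3: restoring uniformity of the inputs.}
Put $\Omega\equiv KMCUV$. The marginal $\Psi^\Omega$ is maximally mixed, but $(\Pi\tau)^\Omega$ need not be. Let $\mathsf P$ be the spectral projector of $(\Pi\tau)^\Omega$ for the eigenvalues at most $4/(\Fid|\Omega|)$. The marginal has trace at most one, so $I-\mathsf P$ has rank at most $\Fid|\Omega|/4$. Hence $\|(I-\mathsf P)\Psi\|\le\sqrt\Fid/2$, and
\[
\|\mathsf P\Pi\tau\|\ge|\langle\Psi|\mathsf P\Pi\tau\rangle|\ge\sqrt\Fid-\tfrac12\sqrt\Fid=\tfrac12\sqrt\Fid.
\]
Let $\phi$ be the normalization of $\mathsf P\Pi\tau$. Then $\phi^\Omega\le16I/(\Fid^2|\Omega|)$, so that
\begin{equation}\label{eq:flat}
H(\Omega)_\phi\ge\log|\Omega|-2\delta n-4.
\end{equation}

The marginal $(\Pi\tau)^\Omega$ is block diagonal in $KMC$. Thus $\mathsf P$ acts on any family by applying a projector $\mathsf P_{kmc}^{UV}$ to each component. In particular, $\phi$ is a unit family fixed by $\Pi$, and so it defines an ensemble.

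Moreover, $\mathsf P$ increases none of the four norms of a family. For $\nu_3$ this is (N3). For $\nu_1$ and $\nu_2$, the relevant marginal is block diagonal in $X'Y'$ and in $X'$, respectively. The operator $\xi$ can be chosen block diagonal as well, and within each block $\mathsf P$ is a contraction on $A$ or on $YA$. For $\nu_4$, the marginal is block diagonal in $(x,y)$, and each block $\chi_{xy}^{Z^n}$ can only decrease.

\paragraph{Step 4: the entropies of the new ensemble.}
Let $\tilde\phi$ be the normalization of $\mathsf P\tilde\Pi\tau$. For large $n$,
\[
\|\mathsf P\tilde\Pi\tau-\mathsf P\Pi\tau\|\le2^{-\delta n}\le\tfrac14\sqrt\Fid.
\]
Together with~\eqref{eq:poly} and Step~3, this gives
\[
\nu_i(\tilde\phi)^2\le\frac{16N^2b_i}{\Fid},\qquad\|\tilde\phi-\phi\|\le4\cdot2^{-\delta n/2}.
\]
Since $\log|XYA|\le10\kappa n$, (T4) shows that the four conditional entropies of $\phi$ and $\tilde\phi$ differ by at most one for large $n$. By (N2) and~\eqref{eq:flat}, the ensemble defined by $\phi$ satisfies \eqref{eq:b1}--\eqref{eq:b5} with $\eta=2\log N+2\delta n+5$.

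Lemma~\ref{lem:book} and Theorem~\ref{thm:main} now place the net rate vector within distance
\[
\frac{3\eta}n=6\sqrt{\delta/c_0}\,\log(2|BZW|^2)+6H_2\bigl(\sqrt{\delta/c_0}\bigr)+6\delta+o(1)
\]
of $\cC(\cR)$. Choose $\delta$ so that the limit of this expression is less than $\gamma$. A code at distance at least $\gamma$ then cannot have $\Fid\ge2^{-\delta n}$ for large $n$. This proves Theorem~\ref{thm:strong}.\qed

\section{Special cases of the capacity theorem}\label{sec:cases}

\subsection{The private static capacity region}

The following corollary answers the static question of~\cite{WH}.

\begin{corollary}
Let $\rho^{A_0BZ}$ have purification $\psi^{A_0BZW}$, and consider codes that use and produce only public communication, private communication, and secret key. Their capacity region is the closed regularization of the union, over measurements on $A_0$ with outcomes $(X,Y)$, of the triples satisfying
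\begin{align*}
R+P&\le-I(XY;ZW|B),\\
P+S&\le I(Y;B|X)-I(Y;Z|X),\\
R+P+S&\le I(Y;B|X)-I(Y;Z|X)-I(X;ZW|B).
\end{align*}
\end{corollary}

\begin{proof}
Ensembles with $A$ and $A'$ trivial are exactly those produced by measuring $A_0$. With $\Sigma=BZW$, the three right sides are $a_3,a_4,a_5$. In the converse, $A=UOGV$ is trivial, and the slack in these three inequalities is absorbed by lowering $P$.

For achievability, omit the quantum layer of the protocol. This achieves the vertex of the three inequalities. Secret key distribution, private-to-public transmission, and the one-time pad each lower exactly one of the three left sides, and so they generate the rest of the region.
\end{proof}

\subsection{Comparison with the two triple trade-offs}

\begin{corollary}\label{cor:slice}
Let $\cR$ be a channel with $W$ trivial. The slice $Q=E=0$ of $\cC(\cR)$ is the private dynamic capacity region of~\cite{WH}. The slice $P=S=0$ is the quantum dynamic capacity region of~\cite{WHq}.
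\end{corollary}

\begin{proof}
With $A$ trivial and $Q=E=0$, inequalities \eqref{eq:1}--\eqref{eq:5} reduce to those of~\cite{WH}:
\[
R+P\le I(XY;B),\quad P+S\le I(Y;B|X)-I(Y;Z|X),\quad R+P+S\le I(XY;B)-I(Y;Z|X).
\]
Conversely, take any ensemble and measure $A$ in a basis, with outcome $\tilde Y$. Given $XY\tilde Y$, the state of $BFZ$ is pure. Therefore
\[
I(\tilde Y;B|XY)-I(\tilde Y;Z|XY)\ge I(\tilde Y;B|XY)-I(\tilde Y;FZ|XY)=I(A\rangle BXY).
\]
It follows that the three bounds above, evaluated with $Y\tilde Y$ in place of $Y$, are at least $a_3,a_4,a_5$. The continuous map $r\mapsto(R,P+Q+E,S)$ thus sends $\cC(\cR)$ into the private dynamic region. This proves the first claim.

With $Y$ trivial we have $a_4=a_2$ and $a_5=a_3$, and $a_1,a_2,a_3$ are the bounds of~\cite{WHq}. For a general ensemble, absorb $Y$ into $X$, together with the label of a pure-state decomposition of $\rho_{xy}$. By data processing, this does not decrease $a_1,a_2,a_3$. Hence $r\mapsto(R+P,Q,E)$ sends $\cC(\cR)$ into the quantum dynamic region.
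\end{proof}

The region of~\cite{WH} therefore remains correct under the weaker secrecy requirement~\eqref{eq:fid}, even with catalytic use of qubits and ebits. By Theorem~\ref{thm:strong}, the fidelity decays exponentially at every rate triple outside it.

\section{Single-letter capacity regions for Hadamard channels}\label{sec:had}

From now on $W$ is trivial, so $Z$ is the full environment. A channel is \emph{degradable} if some map takes Bob's output to Eve's. It is a \emph{Hadamard channel} if this map can be chosen as a measurement followed by a state preparation~\cite{BHTW}.

If each $\rho_{xy}^{AA'}$ is pure, then the five bounds for any channel become
\begin{equation}\label{eq:pure}
\begin{aligned}
a_1&=H(B)+H(A'|XY)-H(Z|XY), & a_4&=H(B|X)-H(Z|X),\\
a_2&=H(B|XY)-H(Z|XY), & a_5&=H(B)-H(Z|X),\\
a_3&=H(B)-H(Z|XY).
\end{aligned}
\end{equation}
These depend only on $p(x,y)$ and the input states $\rho_{xy}^{A'}$.

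\begin{lemma}\label{lem:deg}
For a degradable channel, it suffices to consider pure states $\rho_{xy}^{AA'}$.
\end{lemma}

\begin{proof}
Replace $A$ by $AF$, where $F$ purifies $\rho_{xy}$. This does not decrease $a_1$, and it changes each of $a_2,\dots,a_5$ by $-H(F|ABXY)$. Duality, degradability, and strong subadditivity give
\[
-H(F|ABXY)=H(F|ZXY)\ge H(F|BXY)\ge H(F|ABXY).
\]
The change is therefore nonnegative.
\end{proof}

\begin{theorem}\label{thm:had}
If $\cN_1$ is a Hadamard channel and $\cN_2$ is degradable, then
\[
\cC^{(1)}(\cN_1\otimes\cN_2)\subseteq\cC^{(1)}(\cN_1)+\cC^{(1)}(\cN_2).
\]
Consequently $\cC(\cN_1)=\overline{\cC^{(1)}(\cN_1)}$, and the bounds may be taken in the form~\eqref{eq:pure}.
\end{theorem}

\begin{proof}
We extend the argument of~\cite{BHTW,WH} to two classical layers. Take an ensemble for $\cN_1\otimes\cN_2$, with bounds of the form~\eqref{eq:pure} by Lemma~\ref{lem:deg}. Let $\tilde X$ be the outcome of the measurement in the degrading map of $\cN_1$. Data processing along $A_1'\to B_1\to\tilde X\to Z_1$ gives, for $D=X$ and for $D=XY$,
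\begin{align*}
H(A_1'A_2'|D)&\le H(A_1'|D)+H(A_2'|D\tilde X),\\
H(B_1B_2|D)&\le H(B_1|D)+H(B_2|D\tilde X),\\
H(Z_1Z_2|D)&\ge H(Z_1|D)+H(Z_2|D\tilde X).
\end{align*}
Also $H(B_1B_2)\le H(B_1)+H(B_2)$. Each $a_i$ is therefore at most the sum of its values for two ensembles. The first is the marginal ensemble on $A_1'$. The second is the ensemble on $A_2'$ with public variable $X\tilde X$ and private variable $Y$. Since $\ell$ is a linear bijection, the inclusion follows.

The set $\cC^{(1)}(\cN_1)$ is convex. Indeed, if a time-sharing variable is appended to $X$, then $H(B)$ is concave and every other term in~\eqref{eq:pure} is affine. Induction now gives $\frac1k\cC^{(1)}(\cN_1^{\otimes k})\subseteq\cC^{(1)}(\cN_1)$.
\end{proof}

\section{The capacity region for special channels and states}\label{sec:examples}

Each region below is a union of sets $\{r:\ell_i(r)\le a_i\text{ for all }i\}$, and we specify it by listing the vectors $a$. The proofs of the three theorems are in the appendix.

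\subsection{Dephasing channels}

The qubit dephasing channel with parameter $0<p<1$ multiplies the off-diagonal entries of its input by $1-p$. Define $g:[0,1]\to[0,1]$ by
\[
g(H_2(\nu))=H_2\Bigl(\tfrac12+\tfrac12\sqrt{1-4p(2-p)\nu(1-\nu)}\Bigr),\qquad0\le\nu\le\tfrac12.
\]
Thus $g(u)$ is Eve's entropy when the input is diagonal and has entropy $u$.

\begin{theorem}\label{thm:deph}
The function $g$ is strictly convex, and both $g(u)$ and $u-g(u)$ are strictly increasing. The capacity region of the dephasing channel is the union, over $0\le u\le v\le1$, of the regions with
\[
a=\bigl(1+u-g(u),\ u-g(u),\ 1-g(u),\ v-g(v),\ 1-g(v)\bigr).
\]
\end{theorem}

By the proof of Corollary~\ref{cor:slice} and the regions computed in~\cite{WH,WHq}, the private dynamic region is covered by the choices $u=0$, and the quantum dynamic region by the choices $u=v$. The remaining choices give new rates.

\begin{corollary}
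For $0<u<v\le1$, the vertex of the region with parameters $(u,v)$ cannot be reached by time-sharing between the private dynamic region and the quantum dynamic region, even with the help of all five unit protocols.
\end{corollary}

\begin{proof}
Such a strategy would give random parameters $(u',v')$, with $u'\in\{0,v'\}$, whose expected bounds dominate those of $(u,v)$. The second and third bounds give $\EE[u'-g(u')]\ge u-g(u)$ and $\EE g(u')\le g(u)$. By Jensen's inequality and monotonicity, the first forces $\EE u'\ge u$ and the second forces $\EE u'\le u$. Jensen's inequality is then tight, so strict convexity gives $u'=u$ almost surely. The fourth and fifth bounds give $v'=v$ in the same way. This contradicts $u'\in\{0,v'\}$.
\end{proof}

\subsection{Erasure channels}

The erasure channel gives its $d$-dimensional input to Bob with probability $1-\epsilon$ and to Eve with probability $\epsilon$. The other party receives an orthogonal flag.

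\begin{theorem}\label{thm:er}
For $0<\epsilon<1$, the capacity region of the erasure channel is the union, over $0\le u\le v\le\log d$, of the regions with
\[
a=\bigl((1-\epsilon)(\log d+u),\ (1-2\epsilon)u,\ (1-\epsilon)\log d-\epsilon u,\ (1-2\epsilon)v,\ (1-\epsilon)\log d-\epsilon v\bigr).
\]
\end{theorem}

The first three bounds form the classical--quantum--entanglement region, which Mamindlapally and Winter established for all $\epsilon$~\cite{MW}. The case $d=2$ and $u=0$ gives the erasure region of~\cite{WH}.

\subsection{Erased pure states}

Let $\psi^{A_0\Sigma}$ have entanglement entropy $h$, and send $\Sigma$ through the erasure channel.

\begin{theorem}\label{thm:ers}
For $0<\epsilon<\frac12$, the capacity region of the erased state is the union, over $u,w\ge0$ with $u+w\le h$, of the regions with
\[
a=\bigl(-\epsilon(2u+w),\ (1-2\epsilon)u,\ (1-2\epsilon)u-\epsilon w,\ (1-2\epsilon)(u+w),\ (1-2\epsilon)(u+w)\bigr).
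\]
For $\epsilon\ge\frac12$ it is the unit resource cone, given by $a=0$.
\end{theorem}

The case $w=0$ contains Wilde's classical--quantum--entanglement region for these states~\cite{W26}. The case $u=0$ gives their private static region.

\section{Conclusion}

Five entropic inequalities describe the trade-off among public communication, private communication, secret key, quantum communication, and entanglement, for channels and for states. This settles both questions posed in~\cite{WH}. For channels, the fidelity decays exponentially everywhere outside the region.

Two limitations remain. First, the general formula is regularized, as are the triple trade-offs that it contains. Second, we have not proved a strong converse when $\Sigma$ is nontrivial. The projector in Step~3 of Section~\ref{sec:strong} would then have to act jointly on $UV$ and $\Sigma^n$, and it could increase the four norms. A strong converse for states therefore needs a further idea.

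\appendix

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:deph}]
We first prove the properties of $g$, which play the role of Mrs.\ Gerber's lemma~\cite{WZ}. Put $\lambda=p(2-p)\in(0,1)$ and $\varphi(s)=H_2(\frac12+\frac12\sqrt{1-s})$. Then $g(\varphi(s))=\varphi(\lambda s)$ for $s\in[0,1]$, and
\[
\varphi'(s)=\frac1{2\ln2}\int_0^1\frac{dt}{1-t^2+st^2},\qquad g'(\varphi(s))=\frac{\lambda\varphi'(\lambda s)}{\varphi'(s)}.
\]
The function $s\varphi'(s)$ is positive and strictly increasing, so $0<g'<1$.

Substituting $s=e^y$ and $t^2/(1-t^2)=e^z$ gives
\[
\varphi'(e^y)=\frac1{4\ln2}\int_{-\infty}^\infty(1+e^{-z})^{-1/2}(1+e^{y+z})^{-1}\,dz.
\]
The integrand is jointly log-concave in $(y,z)$. Marginals of log-concave functions are log-concave~\cite{Pre}, so $\ln\varphi'(e^y)$ is concave in $y$. Hence $\varphi'(\lambda s)/\varphi'(s)$ is nondecreasing in $s$, and $g$ is convex.

This ratio tends to one as $s\to0$, because $\varphi'$ diverges logarithmically. It exceeds one at $s=1$, because $\varphi'$ is strictly decreasing. Thus $g$ is not linear. Being analytic on $(0,1)$, it is strictly convex.

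The dephasing channel is a Hadamard channel, so Theorem~\ref{thm:had} applies. Removing the off-diagonal entries of each $\rho_{xy}^{A'}$ leaves Eve's states unchanged and does not decrease any entropy of $A'$ or $B$ in~\eqref{eq:pure}. We may therefore assume diagonal inputs, for which Bob's state equals the input state. Put $u=H(A'|XY)$ and $v=H(A'|X)$, so that $u\le v$. Jensen's inequality gives $H(Z|XY)\ge g(u)$ and $H(Z|X)\ge g(v)$. Together with $H(B)\le1$, this proves the converse.

For achievability, choose $\nu\le\mu\le\frac12$ with $H_2(\nu)=u$ and $H_2(\mu)=v$. Let $X$ be a uniform bit. Let $\rho_{xy}^{A'}$ be the basis state $\ket{x\oplus y}$, flipped with probability $\nu$. Choose the bit $Y$ independent of $X$, with a bias that makes the total flip probability relative to $x$ equal to $\mu$. All the bounds then hold with equality.
\end{proof}

The two erasure proofs use averages of entropies over random subsets, as in~\cite{MW,W26}. Let $D_1,\dots,D_n$ and $D$ be quantum systems. Let $\mathcal I$ contain each index independently with probability $t$, and put $e_D(t)=\EE H(D_{\mathcal I}|D)$. Then $e_D(0)=0$, and
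\begin{equation}\label{eq:der}
e_D'(t)=\sum_i\EE H(D_i|D_{\mathcal I\setminus\{i\}}D),\qquad
e_D''(t)=-\sum_{i\ne j}\EE I(D_i;D_j|D_{\mathcal I\setminus\{i,j\}}D)\le0.
\end{equation}
If the $D_i$ are sent through erasure channels, then
\[
H(B^n|D)=e_D(1-\epsilon)+nH_2(\epsilon),\qquad H(Z^n|D)=e_D(\epsilon)+nH_2(\epsilon).
\]

\begin{proof}[Proof of Theorem~\ref{thm:er}]
Take an ensemble for $n$ uses and set $D_i=A_i'$. The terms $nH_2(\epsilon)$ cancel in~\eqref{eq:pure}, and $H(B^n)-nH_2(\epsilon)\le n(1-\epsilon)\log d$.

Suppose first that $\epsilon\le\frac12$. The channel is degradable, so Lemma~\ref{lem:deg} applies. Define $u$ and $v$ by $n\epsilon u=e_{XY}(\epsilon)$ and $n\epsilon v=e_X(\epsilon)$. Then $0\le u\le v\le\log d$. Concavity gives $e_{XY}(t)\le ntu$ and $e_X(t)\le ntv$ for $t\ge\epsilon$. Using these bounds at $t=1-\epsilon$ and $t=1$ in~\eqref{eq:pure} shows that each $a_i$ is at most $n$ times its claimed value.

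Now suppose that $\epsilon>\frac12$. Eve can simulate Bob, so $I(Y;B^n|X)\le I(Y;Z^n|X)$. Hence $a_4\le a_2$ and $a_5\le a_3$. It suffices to bound $a_1,a_2,a_3$ and to take $v=u$. As in Corollary~\ref{cor:slice}, we may assume for this purpose that $Y$ is trivial and the conditional states are pure.

Let $nu$ be the slope of the chord of $e_X$ over $[1-\epsilon,\epsilon]$. Then $u\le\log d$ by~\eqref{eq:der}. Also $u\ge0$, because the coherent information of an antidegradable channel is nonpositive. The definition of $u$ and concavity give
\[
e_X(1-\epsilon)-e_X(\epsilon)=n(1-2\epsilon)u,\qquad e_X(1)-e_X(\epsilon)\le n(1-\epsilon)u,\qquad e_X(\epsilon)\ge n\epsilon u.
\]
These yield the three required bounds.

For achievability, use a uniformly random basis state labeled by $X$, a uniformly random basis state labeled by $Y$, or a maximally entangled state on $AA'$. These give $(u,v)=(0,0)$, $(0,\log d)$, and $(\log d,\log d)$, respectively. Time-sharing gives the rest.
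\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ers}]
Take an ensemble for $n$ copies and set $D_i=\Sigma_i$. Weak monotonicity, in the form $H(A|B^nXY)+H(A|Z^nXY)\ge0$, gives
\begin{equation}\label{eq:half}
a_2\le\tfrac12\bigl[I(A;B^n|XY)-I(A;Z^n|XY)\bigr].
\end{equation}
If $\epsilon\ge\frac12$, then data processing along $\Sigma\to Z\to B$ shows that every $a_i$ is nonpositive. The unit protocols achieve $a=0$.

Let $\epsilon<\frac12$. The marginal on $\Sigma^n$ is a product state, so
\[
i_D(t)\equiv\EE I(D;\Sigma_{\mathcal I})=nht-e_D(t).
\]
This function is convex and nondecreasing. Its values at $\epsilon$, $1-\epsilon$, and $1$ are $I(D;Z^n)$, $I(D;B^n)$, and $I(D;\Sigma^n)$. Let $ns_D\ge0$ be the slope of its chord over $[\epsilon,1-\epsilon]$. Then
\begin{equation}\label{eq:slope}
I(D;B^n)-I(D;Z^n)=n(1-2\epsilon)s_D,\qquad I(D;B^n)-I(D;\Sigma^n)\le-n\epsilon s_D.
\end{equation}

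Put $w=s_{XY}$ and $2u=s_{XYA}-s_{XY}$. The right side of~\eqref{eq:half} equals $n(1-2\epsilon)u$, and it is nonnegative by degradability. Equations \eqref{eq:half} and~\eqref{eq:slope} now give the claimed bounds on $a_1,a_2,a_3$. They also give
\[
a_5\le a_4=n(1-2\epsilon)(s_{XY}-s_X)+a_2\le n(1-2\epsilon)(u+w).
\]

It remains to show that $u+w\le h$. For each $i$, split the other indices into a random set $\mathcal I$ and its complement $\mathcal I^c$. Since $XY$ is classical, weak monotonicity gives
\[
H(\Sigma_i|\Sigma_{\mathcal I}XYA)+H(\Sigma_i|\Sigma_{\mathcal I^c}XY)\ge0.
\]
By~\eqref{eq:der}, $e'_{XYA}(t)+e'_{XY}(1-t)\ge0$. Averaging over $t\in[\epsilon,1-\epsilon]$ gives $2(u+w)=s_{XYA}+s_{XY}\le2h$.

For achievability, Alice discards $A_0$, takes $A=A_0$, or measures $A_0$ in the Schmidt basis and calls the outcome $Y$. These give $(u,w)=(0,0)$, $(h,0)$, and $(0,h)$, respectively. Time-sharing gives the rest.
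\end{proof}

\end{document}
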